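\documentclass{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
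\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Bondal-Orlov for Artin Stacks]{Bondal-Orlov Fully Faithfulness
Criterion for Artin Stacks and Arbitrary Exact Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\colon\DD(\XX)\to\TT$ be an exact functor with left and right adjoints.
When $\XX$ is a smooth and proper Deligne-Mumford stack, and under a
Fourier-Mukai hypothesis, the Bondal-Orlov criterion detects whether $F$ is fully
faithful from its values on skyscraper sheaves. We prove such a criterion, with
no Fourier-Mukai hypothesis, for all smooth Artin stacks of finite type with
quasi-affine diagonal in characteristic zero. Non-closed points have to be tested
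along with the closed ones, and one extra condition is needed if the generic
stabilizer is not reductive. Examples show that neither modification can be
omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Bondal-Orlov Criterion}

Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field
$k$ of characteristic zero, and let $F\colon\DD(X)\to\DD(Y)$ be a Fourier-Mukai
functor. By a theorem of Bondal and Orlov \cite{BO} (see also \cite{Br}), one can
decide whether $F$ is fully faithful by looking only at structure sheaves of
points.

\begin{theorem}\label{thm:classical}
The functor $F$ is fully faithful exactly when, for all closed points $x,y\in X$,
\begin{itemize}
\item $\Hom(F(\OO_x),F(\OO_x))=k$;
\item $\Hom(F(\OO_x),F(\OO_y)[i])=0$ unless $x=y$ and $0\le i\le\dim(X)$.
\end{itemize}
\end{theorem}

There are versions for quasi-projective schemes \cite{LM}, for twisted sheaves and
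$\bG_m$-gerbes \cite{Cal,ST}, and for singular schemes \cite{HLS,Sa}. In positive
characteristic the statement is false and has to be modified \cite{HLS}.

Lim and Polishchuk \cite[Thm.~1.2]{LP} proved the criterion for a functor
$F\colon\DD(\XX)\to\TT$, where $\XX$ is a smooth and proper Deligne-Mumford (DM)
stack with projective coarse moduli space. They assume that $F$ has a right
adjoint and a left adjoint $G$, and that $G\circ F$ is of Fourier-Mukai type. Hall
and Priver \cite[Thm.~A]{HP} proved it for Fourier-Mukai functors between
arbitrary smooth and proper DM stacks over any field of characteristic zero. In
this article we allow stabilizers of positive dimension, and we remove properness,
separatedness and the Fourier-Mukai hypothesis. Recall that exact functors need
not be of Fourier-Mukai type even for smooth projective varieties \cite{RVN}.

Let $\XX$ be a smooth algebraic stack of finite type with quasi-affine diagonal.
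By a \emph{point} of $\XX$ we mean a finite type point. A point $x$ is locally
closed, and we denote by $\UU_x$ the largest open substack in which it is closed.
Following \cite{LP,HP}, a \emph{generalized point} is a pair $(x,\xi)$, where
$\xi$ is a simple coherent sheaf on the residual gerbe at $x$. Over an
algebraically closed field, $\xi$ is an irreducible representation of $\Aut(x)$.
Its push-forward to $\UU_x$ is a coherent sheaf $\OO_{x,\xi}$. A \emph{model} of
$\OO_{x,\xi}$ is an object $M\in\DD(\XX)$ with an isomorphism
$M|_{\UU_x}\simeq\OO_{x,\xi}$. For an exact functor $F\colon\DD(\XX)\to\TT$ we set
\begin{equation}\label{eqn:hom-F}
  \Hom^i_F(x,\xi;y,\eta)=\varinjlim_{M,N}\Hom_{\TT}(F(M),F(N)[i]),
\end{equation}
where $M$ and $N$ run through the models of $\OO_{x,\xi}$ and $\OO_{y,\eta}$. If
$x$ and $y$ are closed, this is simply
$\Hom_\TT(F(\OO_{x,\xi}),F(\OO_{y,\eta})[i])$. For the open point of
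$[\bA^1/\bG_m]$ it is $\varinjlim_n\Hom_\TT(F(t^n\OO),F(t^{-n}\OO)[i])$, where $t$
is the coordinate. The functor $F$ induces maps
\[
  \theta^i\colon\Ext^i_{\UU_x}(\OO_{x,\xi},\OO_{x,\eta})\to\Hom^i_F(x,\xi;x,\eta)
\]
(see Sec.~\ref{sec:points}). The role of $\dim(X)$ is played by
\[
  d(x)=\dim_x(\XX)+\dim\Aut(x)+\dim R_u(\Aut(x)),
\]
where $R_u$ denotes the unipotent radical.

\begin{theorem}\label{thm:main}
Let $\XX$ be a smooth algebraic stack of finite type with quasi-affine diagonal
over a field $k$ of characteristic zero. Let $F\colon\DD(\XX)\to\TT$ be an exact
functor having a left and a right adjoint. Then $F$ is fully faithful if and only
if the following conditions hold:
\begin{enumerate}[\upshape(1)]
\item for all generalized points $(x,\xi)$ and $(x,\eta)$, the map
\[
  \theta^0\colon\Hom(\xi,\eta)\to\Hom^0_F(x,\xi;x,\eta)
\]
is bijective;
\item for all generalized points $(x,\xi)$ and $(y,\eta)$,
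\[
  \Hom^i_F(x,\xi;y,\eta)=0\text{ unless }x=y\text{ and }0\le i\le d(x);
\]
\item each connected component of $\XX$ whose generic stabilizer is not reductive
contains a point $x$ at which $\theta^1$ is injective for all $\xi$ and $\eta$.
\end{enumerate}
In particular, if the generic stabilizers are reductive, then $F$ is fully
faithful if and only if {\upshape(1)} and {\upshape(2)} hold.
\end{theorem}

The theorem applies to all stacks $[Y/\Gamma]$ with $Y$ a smooth variety and
$\Gamma$ a linear algebraic group. If $\XX$ is DM, then all points are closed,
$d(x)=\dim_x(\XX)$, and (3) is vacuous. For algebraically closed $k$, conditions
(1) and (2) are then those of \cite[Thm.~1.2]{LP}. For separated DM stacks we can
also weaken the assumption on adjoints. The resulting statement contains
\cite[Thm.~A]{HP} as well.

\begin{theorem}\label{thm:dm}
Let $\XX$ be a smooth separated DM stack of finite type over a field of
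characteristic zero, and let $F\colon\DD(\XX)\to\TT$ be an exact functor. Assume
one of the following:
\begin{itemize}
\item $F$ has a left adjoint or a right adjoint;
\item $\XX$ is proper and $\bigoplus_i\Hom_\TT(F(A),F(B)[i])$ is
finite-dimensional for all $A,B\in\DD(\XX)$.
\end{itemize}
Then $F$ is fully faithful if and only if {\upshape(1)} and {\upshape(2)} hold.
\end{theorem}

For proper $\XX$ the finiteness assumption is necessary for $F$ to be fully
faithful. So in that case Theorem~\ref{thm:dm} characterizes the fully faithful
functors among all exact functors.

\begin{remark}
We show in Section~\ref{sec:examples} that Theorem~\ref{thm:main} becomes false if
one tests only closed points, or assumes only one adjoint, or omits (3), or omits
the hypothesis on the diagonal. We do not know whether (3) can be omitted for a
component on which the generic stabilizer is not reductive but some other
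stabilizer is.
\end{remark}

\subsection{Outline of the paper}

We keep the plan of Bridgeland's proof \cite{Br}, which is also the plan of
\cite{LP,HP}: the counit $GF\to\id$ is shown to be an isomorphism generically, and
this is then propagated to all points. Those proofs use a kernel for $GF$ and the
map it defines to a Hilbert scheme or to a stack of sheaves. We have neither, and
work with the comonad $GF$ itself.

Section~\ref{sec:prelims} contains the background and two lemmas. In
Section~\ref{sec:supports} we show that $GF$ does not enlarge supports, so that it
can be restricted to open substacks. The theorems are proved in
Section~\ref{sec:proof}. There the flatness of the kernel is replaced by a bound
on Tor-amplitude, and the Hilbert scheme argument by a computation modelled on the
classical proofs of Cartier's theorem that group schemes in characteristic zero
are reduced (cf.\ \cite{Oo}). Section~\ref{sec:examples} contains the examples.

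\bigskip

\noindent
{\it Conventions}.
The field $k$ has characteristic zero, and all categories and functors are
$k$-linear. Except in Example~\ref{ex:diagonal}, $\XX$ is a smooth algebraic stack
of finite type over $k$ with quasi-affine diagonal. Reductive groups may be
disconnected. We write $\DD(\XX)$ for the bounded derived category of coherent
sheaves. It agrees with $D^b_{\mathrm{coh}}(\XX)$ by \cite[Thm.~C.1]{HNR} and
\cite[Prop.~A.1]{BLS}, and its objects are perfect complexes. The subcategory of
objects supported on a closed subset $\ZZ$ is $\DD_\ZZ(\XX)$. Pull-backs of
complexes are derived.

\section{Preliminaries on Artin Stacks and Triangulated Categories}
\label{sec:prelims}

\subsection{Localization}

Let $\UU\subset\XX$ be open, with complement $\ZZ$. Restriction identifies
$\DD(\UU)$ with the Verdier quotient $\DD(\XX)/\DD_\ZZ(\XX)$, see
\cite[Prop.~B.1]{HLLP}. A \emph{model} of $A\in\DD(\UU)$ is an object
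$M\in\DD(\XX)$ with an isomorphism $M|_\UU\simeq A$, and morphisms of models are
required to respect these isomorphisms. By the calculus of left and right
fractions, the category of models of $A$ is both filtered and cofiltered, and for
$B\in\DD(\XX)$ we have
\begin{equation}\label{eqn:fractions}
\begin{aligned}
  \varinjlim_M\Hom_\XX(M,B)&=\Hom_\UU(A,B|_\UU),\\
  \varinjlim_M\Hom_\XX(B,M)&=\Hom_\UU(B|_\UU,A).
\end{aligned}
\end{equation}
Viewed as a pro-object, the system of models is Deligne's extension by zero
\cite{De}. Viewed as an ind-object, it is the direct image.

We will also use that $\Hom_\XX(A,B)=\Hom_\UU(A|_\UU,B|_\UU)$ whenever the support
of one of the objects $A,B\in\DD(\XX)$ is contained in $\UU$.

\subsection{Points}\label{sec:points}

A point of $\XX$ is the image in $|\XX|$ of a morphism $\Spec(k')\to\XX$ with
$k'/k$ finite. Points are dense in every locally closed subset. For a point $x$ we
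have $\UU_x=\XX\setminus(\overline{\{x\}}\setminus\{x\})$. The residual gerbe
$\GG_x$ is smooth over $k$, so $\iota_x\colon\GG_x\to\UU_x$ is a regular closed
immersion. Let $c(x)$ be its codimension and put $u(x)=\dim R_u(\Aut(x))$. Then
\[
  d(x)=c(x)+u(x).
\]
Coherent sheaves on $\UU_x$ supported at $x$ have finite length, and the simple
ones are the $\OO_{x,\xi}=\iota_{x*}\xi$. If $\mathcal N$ is the normal bundle of
$\iota_x$, then
\begin{equation}\label{eqn:duality}
  R\mathcal{H}om(\OO_{x,\xi},\OO)[c(x)]\simeq\OO_{x,\,\xi^\vee\ot\det\mathcal N}.
\end{equation}

For $A\in\DD(\XX)$, we write $\Hom(A,\OO_{x,\xi}[i])$ for
$\Hom_{\UU_x}(A|_{\UU_x},\OO_{x,\xi}[i])$, and similarly for other morphisms to or
from objects of $\DD(\UU_x)$. By \eqref{eqn:fractions},
\[
  \Hom^i_{\id}(x,\xi;x,\eta)=\Ext^i_{\UU_x}(\OO_{x,\xi},\OO_{x,\eta}).
\]
The maps $\theta^i$ are obtained by applying $F$ under the colimit
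\eqref{eqn:hom-F}.

\subsection{Some Lemmas}

We say that $A\in\DD(\UU_x)$ has \emph{amplitude in $[a,b]$ at $x$} if the
cohomology of $\iota_x^*A$ lies in degrees $[a,b]$. The last two parts of the next
lemma are a variant of \cite[Lem.~7.2]{Hu}.

\begin{lemma}\label{lem:amplitude}
Let $x$ be a point and $A\in\DD(\UU_x)$.
\begin{enumerate}[\upshape(a)]
\item The space $\bigoplus_i\Hom(A,\OO_{x,\eta}[i])$ is finite-dimensional. It
vanishes for all $\eta$ if and only if $x\notin\Supp A$. The same holds for
$\bigoplus_i\Hom(\OO_{x,\eta},A[i])$.
\item The object $A$ has amplitude in $[a,b]$ at $x$ if and only if
$\Hom(A,\OO_{x,\eta}[i])=0$ for all $\eta$ and all $i\notin[-b,u(x)-a]$.
\item Suppose $x\in\Supp A$, and every irreducible component of $\Supp A$ through
$x$ has codimension at least $c$. If $A$ has amplitude in $[a,b]$ at $x$, then near
$x$ the cohomology of $A$ lies in degrees $[a+c,b]$. In particular $b-a\ge c$.
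\item Suppose $\Supp A\subset\{x\}$. Then $A$ is a sheaf if and only if
$\Hom(\OO_{x,\xi},A[i])=0$ for all $\xi$ and all $i\notin[0,d(x)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=u(x)$. There is a finite \'etale surjection $\pi\colon B\Gamma\to\GG_x$,
where $\Gamma=\Aut(x)$ is an affine algebraic group over a finite extension of
$k$. Let $\fu$ be the Lie algebra of $R_u(\Gamma)$. For a representation $E$ of
$\Gamma$ one has $H^j(\Gamma,E)=H^j(\fu,E)^{\Gamma/R_u(\Gamma)}$, see \cite{Ho}.
Hence the groups $\Ext^j$ between coherent sheaves on $\GG_x$ are
finite-dimensional and vanish for $j>u$.

Let $V\ne0$ be a coherent sheaf on $\GG_x$. Since $\fu$ is nilpotent,
$H^u(\fu,\det\fu)$ is the trivial one-dimensional representation. The trivial
representation is a direct summand of $\pi^*(V^\vee\ot V)$, so
\[
  \Ext^u\bigl(V,\pi_*(\pi^*V\ot\det\fu)\bigr)
  =H^u\bigl(\Gamma,\pi^*(V^\vee\ot V)\ot\det\fu\bigr)\ne0 .
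\]
Thus $\Ext^u(V,\eta)\neq0$ for some simple $\eta$. Also $\Hom(V,\eta')\ne0$ for
some simple $\eta'$. Now consider the spectral sequence
\[
  E_2^{p,q}=\Ext^p_{\GG_x}(\mathcal H^{-q}(\iota_x^*A),\eta)
  \Rightarrow\Hom(A,\OO_{x,\eta}[p+q]).
\]
We have $\iota_x^*A\ne0$ if and only if $x\in\Supp A$. In that case let
$a_0\le b_0$ be the extreme degrees of its cohomology. The abutment lies in degrees
$[-b_0,u-a_0]$. The corner terms $E_2^{0,-b_0}$ and $E_2^{u,-a_0}$ survive, so each
end of this interval is attained for some $\eta$. This proves (b) and the first
half of (a). The second half follows from \eqref{eqn:duality}.

For (c), take a smooth chart $W\to\UU_x$ and a closed point $w\in W$ over $x$. The
pull-back $B$ of $A$ to the regular local ring $\OO_{W,w}$ is represented by a
complex of finite free modules in degrees $[a,b]$. Let $e$ be the least degree with
$H^e(B)\ne0$, and let $\fp$ be a minimal prime of the support of $H^e(B)$. Its
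height $n$ is at least $c$. The complex
\[
  \RHom(k(\fp),B_\fp)\simeq k(\fp)\ot^L B_\fp[-n]
\]
has nonzero cohomology in degree $e$, and it lies in degrees $\ge a+n$. Hence
$e\ge a+c$.

For (d), put $A'=R\mathcal{H}om(A,\OO)[c(x)]$. By \eqref{eqn:duality}, $A$ is a
sheaf if and only if $A'$ is. By \eqref{eqn:duality} and (b), the vanishing in (d)
says that $A'$ has amplitude in $[-c(x),0]$ at $x$. This holds if $A'$ is a sheaf,
because $\iota_x$ is regular of codimension $c(x)$. The converse follows from (c).
\end{proof}

The next lemma will take the place of the resolution property, which we do not
assume.

\begin{lemma}\label{lem:torsion-free}
For every generalized point $(x,\xi)$ there is a torsion-free coherent sheaf $M$ on
$\XX$ with a surjection $M|_{\UU_x}\to\OO_{x,\xi}$.
\end{lemma}

\begin{proof}
A torsion-free coherent sheaf on an open substack extends to one on $\XX$, so we
may assume that $x$ is closed. Choose a smooth surjection $p\colon W\to\XX$ with
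$W$ affine, and a closed point $w\in W$ over $x$.

We may also assume that $w$ is $k$-rational. Indeed, let $\pi\colon\XX'\to\XX$ be
the base change to $k(w)$, and let $x'$ be the point of $\XX'$ defined by $w$.
Choose a simple subsheaf $\OO_{x',\xi'}\subset\pi^*\OO_{x,\xi}$. Since $\pi$ is
finite \'etale, $\pi_*$ is left adjoint to $\pi^*$ and preserves torsion-free
sheaves. So a surjection $M'\to\OO_{x',\xi'}$ gives a map $\pi_*M'\to\OO_{x,\xi}$
which is nonzero, hence surjective.

Put $W_1=W\times_\XX W$. This is a quasi-affine scheme, flat over $W$, and its
fiber over $(w,w)$ is $\Gamma=\Aut(x)$. The pull-back of the (underived) direct
image $p_*\OO_W$ to $W$ corresponds to the module $\OO(W_1)$. Hence $p_*\OO_W$ is
torsion-free. Evaluation at $w$ gives a map
\begin{equation}\label{eqn:evaluation}
  p_*\OO_W\to p_*k(w)=\iota_{x*}\OO(\Gamma),
\end{equation}
where $\OO(\Gamma)$ is the regular representation. Its image is $\iota_{x*}C$ for a
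subrepresentation $C\subset\OO(\Gamma)$. Taking fibers at $w$, we see that $C$ is
the image of the restriction map $\OO(W_1)\to\OO(\Gamma)$.

Thus $C$ is a subalgebra, stable under translations on one side. It is stable under
inversion, because the exchange of the two factors of $W_1$ restricts to the
inversion of $\Gamma$. It is therefore stable under translations on both sides, and
so it is a Hopf subalgebra. Consequently $\Gamma\to\Spec C$ is faithfully flat
\cite[14.1]{Wa}. It is also a monomorphism, since the composite
$\Gamma\to W_1\to\Spec\OO(W_1)$ is an immersion. Hence $C=\OO(\Gamma)$, that is,
\eqref{eqn:evaluation} is surjective.

Finally, $\xi$ embeds in $\OO(\Gamma)$. The preimage of $\OO_{x,\xi}$ in $p_*\OO_W$
is the filtered union of its coherent subsheaves, and one of these surjects onto
$\OO_{x,\xi}$.
\end{proof}

\section{Supports and restriction to open substacks}\label{sec:supports}

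\subsection{Cohomological functors and generalized points}

We will use that a reduced stack of finite type has a dense open substack which is
a gerbe over an algebraic space \cite[Tag 06RC]{Stacks}. After shrinking, that
space can be taken to be an affine scheme.

\begin{lemma}\label{lem:vanishing}
Let $h$ be a covariant or contravariant cohomological functor from $\DD(\XX)$ to
finite-dimensional vector spaces, and let $\ZZ\subset\XX$ be closed. Suppose that
\[
  \varinjlim_M h(M[i])=0
\]
for every $i$ and every generalized point $(x,\xi)$ with $x\in\ZZ$, where $M$ runs
through the models of $\OO_{x,\xi}$. Then $h$ vanishes on $\DD_\ZZ(\XX)$.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that $h$ vanishes on all objects supported
on a proper closed subset of $\ZZ$. The category $\DD_\ZZ(\XX)$ is generated by the
coherent sheaves on the reduced irreducible components of $\ZZ$. So we may assume
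that $\ZZ$ is integral, and it suffices to prove that $h(E[i])=0$ for every
coherent sheaf $E$ on $\ZZ$.

Choose a dense open $\ZZ^\circ\subset\ZZ$ which is a gerbe over an integral affine
scheme $S$, and put $\UU=\XX\setminus(\ZZ\setminus\ZZ^\circ)$. By the induction
hypothesis, $h$ factors through a cohomological functor $\bar h$ on $\DD(\UU)$, and
$\bar h$ vanishes on objects supported on a proper closed subset of $\ZZ^\circ$.

If $\dim S=0$, then $\ZZ^\circ=\GG_x$ and $\UU=\UU_x$ for a point $x$. The
hypothesis says that $\bar h(\OO_{x,\xi}[i])=0$ for all $\xi$ and $i$. Since
$E|_\UU$ is an iterated extension of sheaves $\OO_{x,\xi}$, we are done.

If $\dim S>0$, choose $t\in\OO(S)$ transcendental over $k$. It acts on $E|_\UU$,
and hence on the finite-dimensional space $\bar h(E|_\UU[i])$. Let $g$ be a nonzero
polynomial over $k$ such that $g(t)$ acts by zero on this space. The cone of
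$g(t)\colon E|_\UU\to E|_\UU$ is supported on a proper closed subset of
$\ZZ^\circ$, so $g(t)$ also acts invertibly. Hence the space is zero.
\end{proof}

\subsection{Restricting the comonad}\label{sec:restrict}

For the rest of this section, $F\colon\DD(\XX)\to\TT$ is an exact functor which
satisfies (2) and has a left adjoint $G$. Then $\Phi=GF$ is a comonad on
$\DD(\XX)$. We denote its counit by $\eps\colon\Phi\to\id$ and its
comultiplication by $\delta\colon\Phi\to\Phi^2$. Recall that
$\Phi(\eps_A)\circ\delta_A=\id$, and that $F$ is fully faithful if and only if
$\eps$ is an isomorphism.

\begin{proposition}\label{prop:supports}
For every $A\in\DD(\XX)$ one has $\Supp\Phi(A)\subset\Supp A$. If $F$ has a right
adjoint $G'$, then also $\Supp G'F(A)\subset\Supp A$.
\end{proposition}

\begin{proof}
Let $(y,\eta)$ be a generalized point with $y\notin\ZZ:=\Supp A$. The functor
$h(B)=\Hom(\Phi(B),\OO_{y,\eta})$ has finite-dimensional values by
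Lemma~\ref{lem:amplitude}(a). Taking the colimit over $N$ first in
\eqref{eqn:hom-F}, and using adjunction and \eqref{eqn:fractions}, we get
\begin{equation}\label{eqn:one-colimit}
  \Hom^i_F(x,\xi;y,\eta)=\varinjlim_M\Hom(\Phi(M),\OO_{y,\eta}[i])
  =\varinjlim_Mh(M[-i]).
\end{equation}
By (2), this vanishes for $x\in\ZZ$. Lemma~\ref{lem:vanishing} gives $h(A[i])=0$
for all $i$. Since $\eta$ was arbitrary, $y\notin\Supp\Phi(A)$ by
Lemma~\ref{lem:amplitude}(a). The second assertion is proved in the same way, using
$h'(B)=\Hom(\OO_{y,\eta},G'F(B))$ and the identity
$\Hom^i_F(y,\eta;x,\xi)=\varinjlim_Mh'(M[i])$.
\end{proof}

It follows that $\Phi$, $\eps$ and $\delta$ descend to $\DD(\UU)$ for every open
$\UU\subset\XX$, compatibly with further restriction. We keep the same notation for
them. Formula \eqref{eqn:one-colimit} is valid for all $x$ and $y$, and for $x=y$
it becomes
\begin{equation}\label{eqn:diagonal}
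  \Hom^i_F(x,\xi;x,\eta)=\Hom_{\UU_x}(\Phi(\OO_{x,\xi}),\OO_{x,\eta}[i]).
\end{equation}
Under this identification $\theta^i$ is composition with $\eps$.

The right adjoint of $F$ will be used only through the following property.

\begin{enumerate}
\item[(R)] For every generalized point $(x,\eta)$, the functor
$A\mapsto\Hom(\Phi(A),\OO_{x,\eta})$ on $\DD(\UU_x)$ is represented by an object
$P_{x,\eta}$ with support contained in $\{x\}$.
\end{enumerate}

\begin{lemma}\label{lem:R}
Property {\upshape(R)} holds if $F$ has a right adjoint. It also holds if $\XX$ is
a separated DM stack.
\end{lemma}

\begin{proof}
If $G'$ is a right adjoint of $F$, then $\Psi=G'F$ is a right adjoint of $\Phi$. By
Proposition~\ref{prop:supports} both functors descend to $\DD(\UU_x)$, and then so
do the unit and counit of this adjunction. Take $P_{x,\eta}=\Psi(\OO_{x,\eta})$. It
is supported at $x$, again by Proposition~\ref{prop:supports}.

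Let $\XX$ be separated and DM, so that $\UU_x=\XX$. We use the following fact.
\begin{enumerate}
\item[($*$)] A contravariant cohomological functor $h$ on $\DD(\XX)$ is
representable, provided that $\bigoplus_ih(A[i])$ is finite-dimensional for all
$A$.
\end{enumerate}
For proper $\XX$ this is \cite[Cor.~2.5]{HP}, and the proof given there does not
use properness. Namely, $D_{\mathrm{qc}}(\XX)$ is compactly generated
\cite[Thm.~A]{HR}, and its compact objects form $\DD(\XX)$. By
\cite[Lem.~2.14]{CKN}, $h$ is the restriction of $\Hom(-,P)$ for some
$P\in D_{\mathrm{qc}}(\XX)$. By \cite[Thm.~2.4]{HP}, on a stack of finite type over
$k$ with finite diagonal, an object $P$ such that $\RHom(A,P)$ has
finite-dimensional total cohomology for all compact $A$ is bounded and coherent.

By ($*$) and Lemma~\ref{lem:amplitude}(a), the object $P_{x,\eta}$ exists. For
$y\neq x$ we have
$\Hom(\OO_{y,\xi},P_{x,\eta}[i])=\Hom^i_F(y,\xi;x,\eta)=0$, so it is supported at
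$x$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dm}}\label{sec:proof}

\subsection{Necessity of the conditions}

Suppose $F$ is fully faithful. Then $\Hom^i_F=\Hom^i_{\id}$, and all the maps
$\theta^i$ are bijective. This gives (1) and (3). Condition (2) for $x=y$ follows
from Lemma~\ref{lem:amplitude}(d). Let $x\ne y$. Since points are locally closed,
either $y\notin\overline{\{x\}}$ or $x\notin\overline{\{y\}}$. In the first case,
every model $M$ of $\OO_{x,\xi}$ is supported away from $y$. By
\eqref{eqn:fractions}, the colimit over $N$ in \eqref{eqn:hom-F} is then
$\Hom(M,\OO_{y,\eta}[i])=0$. In the second case we take the colimit over $M$ first.

\medskip

In Sections \ref{sec:cone}--\ref{sec:generic} we assume that $F$ has a left adjoint
and satisfies (1), (2), (3) and (R), and we prove that $\eps$ is an isomorphism. In
view of Lemma~\ref{lem:R}, this will prove Theorem~\ref{thm:main}.

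\subsection{The cone of the counit}\label{sec:cone}

By (R) and the Yoneda lemma, composition with $\eps$ is induced by a morphism
$s\colon\OO_{x,\eta}\to P_{x,\eta}$. By \eqref{eqn:diagonal},
\[
  \Hom^i_F(x,\xi;x,\eta)=\Hom(\OO_{x,\xi},P_{x,\eta}[i]),
\]
and $\theta^i$ is composition with $s$. Condition (2) and
Lemma~\ref{lem:amplitude}(d) show that $P_{x,\eta}$ is a sheaf. Condition (1) then
says that \emph{$s$ is an isomorphism onto the socle of $P_{x,\eta}$}. We define a
sheaf of finite length $C_{x,\eta}$ by the exact sequence
\begin{equation}\label{eqn:C}
  0\to\OO_{x,\eta}\xrightarrow{s}P_{x,\eta}\to C_{x,\eta}\to0 .
\end{equation}
For each $A\in\DD(\XX)$, choose an exact triangle
\begin{equation}\label{eqn:K}
  K_A\to\Phi(A)\xrightarrow{\eps_A}A\to K_A[1].
\end{equation}

\begin{lemma}\label{lem:cone}
For all $A$, $(x,\eta)$ and $i$ one has
\[
  \dim_k\Hom(K_A,\OO_{x,\eta}[i])=\dim_k\Hom(A,C_{x,\eta}[i]).
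\]
If $A$ has amplitude in $[a,b]$ at $x$, then so does $K_A$.
\end{lemma}

\begin{proof}
Let
\[
  \alpha_i\colon\Hom(A,\OO_{x,\eta}[i])\to
  \Hom(\Phi(A),\OO_{x,\eta}[i])=\Hom(A,P_{x,\eta}[i])
\]
be the map induced by $\eps_A$, or equivalently by $s$. The long exact sequences of
\eqref{eqn:K} and \eqref{eqn:C} exhibit both spaces in the statement as extensions
of $\ker\alpha_{i+1}$ by $\coker\alpha_i$. The second assertion follows from the
first and from Lemma~\ref{lem:amplitude}(b), since $C_{x,\eta}$ is an iterated
extension of sheaves $\OO_{x,\xi}$.
\end{proof}

\subsection{Reduction to generic vanishing of $K_A$}\label{sec:reduction}

Assume that for each $A$ the object $K_A$ vanishes on a dense open substack, which
may depend on $A$. We claim that then $K_A=0$ for all $A$.

First let $M$ be a torsion-free sheaf, and suppose that $K_M\neq0$. Let $\ZZ$ be an
irreducible component of $\Supp K_M$. By assumption its codimension $c$ is
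positive. On a smooth chart, $M$ has positive depth at the generic points of the
preimage of $\ZZ$. By the Auslander-Buchsbaum formula, its projective dimension
there is at most $c-1$. Since this is an open condition, there is a point
$x\in\ZZ$, lying on no other component of $\Supp K_M$, at which $M$ has amplitude
in $[1-c,0]$. By Lemma~\ref{lem:cone}, $K_M$ also has amplitude in $[1-c,0]$ at
$x$. This contradicts Lemma~\ref{lem:amplitude}(c). Hence $K_M=0$.

By Lemma~\ref{lem:cone} we now have $\Hom(M,C_{x,\eta})=0$ for every torsion-free
$M$ and every $(x,\eta)$. If $C_{x,\eta}$ were nonzero, it would contain some
$\OO_{x,\xi}$, and this would contradict Lemma~\ref{lem:torsion-free}. So all
$C_{x,\eta}$ vanish. Lemmas \ref{lem:cone} and \ref{lem:amplitude}(a) then show
that $K_A$ has empty support for every $A$.

\subsection{Generic vanishing of $K_A$}\label{sec:generic}

We treat one connected component at a time, so assume that $\XX$ is connected, and
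hence irreducible.

Suppose first that the generic stabilizer is not reductive, and let $x$ be the
point provided by (3). Since $\theta^0$ is surjective and $\theta^1$ is injective
at $x$, the sequence \eqref{eqn:C} gives $\Hom(\OO_{x,\xi},C_{x,\eta})=0$ for all
$\xi$ and $\eta$. Hence $C_{x,\eta}=0$ for all $\eta$. By Lemma~\ref{lem:cone},
$x\notin\Supp K_A$, and we are done.

From now on the generic stabilizer is reductive. Choose a dense open
$\VV\subset\XX$ which is a gerbe over an integral affine scheme $S=\Spec R$.
Shrinking $S$, we may assume that all stabilizers of $\VV$ are reductive. A point
$x\in\VV$ is closed in $\VV$, and $\GG_x$ is the fiber of $\VV$ over a maximal
ideal $\fm\subset R$. The category of coherent sheaves on $\GG_x$ is semisimple.
Both functors in (R) factor through the Verdier quotient $\DD(\VV)$ of
$\DD(\UU_x)$, so (R) remains valid on $\DD(\VV)$.

For $f\in R$ and $A\in\DD(\VV)$, write $f_A\in\End(A)$ for multiplication by $f$.
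The functor $\Phi$ is $k$-linear, but we do not know yet that it is $R$-linear. The
difference is measured by
\[
  \nu_A(f)=\Phi(f_A)-f_{\Phi(A)}\in\End(\Phi(A)).
\]
These endomorphisms are natural in $A$, are $k$-linear in $f$, and commute with
each other. They satisfy $\eps_A\circ\nu_A(f)=0$.

Let $M$ be a vector bundle on $\VV$. By Lemma~\ref{lem:cone}, applied to a model of
$M$, the object $K_M$ is a vector bundle on $\VV$. So \eqref{eqn:K} is an exact
sequence of vector bundles
\[
  0\to K_M\to\Phi(M)\xrightarrow{\eps_M}M\to0 .
\]

\begin{lemma}\label{lem:nilpotent}
Each $\nu_M(f)$ is nilpotent, and $K_M=\sum_{f\in R}\im\nu_M(f)$.
\end{lemma}

\begin{proof}
Fix a generalized point $(x,\eta)$ of $\VV$, and let $\fm$ be as above. Consider
the finite-dimensional space
\[
  E=\Hom(\Phi(M),\OO_{x,\eta})=\Hom(M,P_{x,\eta}).
\]
It is a module over $R\ot_kR$, where $f\ot1$ and $1\ot f$ act by composition with
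$\Phi(f_M)$ and $f_{\Phi(M)}$. The ideal $I$ of the diagonal is generated by the
elements $f\ot1-1\ot f$, which act by composition with $\nu_M(f)$. Let
$E_0\subset E$ be the subspace of maps which factor through $\eps_M$. It is killed
by $I$.

On $\Hom(M,P_{x,\eta})$ the element $f\ot1$ acts as multiplication by $f$. Hence
$\fm\ot1$ acts nilpotently on $E$. The subsheaf of $P_{x,\eta}$ killed by $\fm$ is
semisimple, so it is the socle $s(\OO_{x,\eta})$. Hence the subspace of $E$ killed
by $\fm\ot1$ is $E_0$. This has two consequences.

First, the socle of the $R\ot_kR$-module $E$ lies in $E_0$, so it is killed by $I$.
Since $E$ has finite length and the ring is commutative, $I$ acts nilpotently on
$E$. This holds for all $\eta$, so $\nu_M(f)$ is nilpotent on the semisimple object
$\iota_x^*\Phi(M)$. If $r$ is the rank of $\Phi(M)$, then $\nu_M(f)^r$ vanishes on
the fiber at every point. As $\VV$ is reduced, $\nu_M(f)^r=0$.

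Second, $1\ot\fm$ kills $E$. So an element of $E$ killed by $I$ is killed by
$\fm\ot1$, and lies in $E_0$. In other words, the surjection
\[
  \Phi(M)\Big/\sum_f\im\nu_M(f)\to M
\]
induces a bijection on $\Hom(-,\OO_{x,\eta})$ for all $(x,\eta)$. By
semisimplicity it is an isomorphism on the ordinary fiber at every point. Since $M$
is locally free, it is an isomorphism.
\end{proof}

Let $L$ be the fraction field of $R$, and let $\cA$ be the category of coherent
sheaves on the gerbe $\VV\times_S\Spec L$. It is semisimple, and its $\Hom$ spaces
are finite-dimensional over $L$. It is the filtered colimit of the categories of
vector bundles on $\VV$ as $S$ shrinks. Hence $\Phi$, $\eps$ and $\delta$ pass to
$\cA$, the endomorphisms $\nu_M(f)$ are defined for $M\in\cA$ and $f\in L$, and
Lemma~\ref{lem:nilpotent} holds in $\cA$.

\begin{proposition}\label{prop:cartier}
The morphism $\eps_M$ is an isomorphism for every $M\in\cA$.
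\end{proposition}

\begin{proof}
We may assume that $M$ is simple. Suppose that $K_M\ne0$. The $\nu_M(f)$ are
commuting nilpotent elements of a finite-dimensional $L$-algebra, and they are not
all zero. So there is a largest $n\ge1$ such that some product of $n$ of them is
nonzero. By polarization, $\nu_M(f)^n\ne0$ for some $f\in L$. We fix this $f$ and
write $\nu_A=\nu_A(f)$.

By the choice of $n$ and Lemma~\ref{lem:nilpotent}, $\nu_M^n$ kills $K_M$. Thus
\[
  \nu_M^n=\alpha\circ\eps_M
\]
for a nonzero morphism $\alpha\colon M\to\Phi(M)$. Since $M$ is simple and $\cA$ is
semisimple, $\alpha$ is a split monomorphism.

Let $Q_j\subset\Phi(M)$ be the sum of the images of all products
$\nu_M(f_1)\cdots\nu_M(f_j)$. Then $Q_0/Q_1=M$ and $Q_{n+1}=0$, and each
$Q_j/Q_{j+1}$ is a sum of quotients of $Q_0/Q_1$. So $\Phi(M)$ is a direct sum of
copies of $M$. By naturality of $\nu$, it follows that $\nu_{\Phi(M)}^{n+1}=0$.

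Consider the endomorphisms $\nu'=\nu_{\Phi(M)}$ and $\nu''=\Phi(\nu_M)$ of
$\Phi^2(M)$. They commute by naturality of $\nu$, and
$(\nu')^{n+1}=(\nu'')^{n+1}=0$. Their sum is $\Phi^2(f_M)-f_{\Phi^2(M)}$, so
\[
  \delta_M\circ\nu_M=(\nu'+\nu'')\circ\delta_M .
\]
Since $2n\ge n+1$, we obtain
\[
  0=\delta_M\circ\nu_M^{2n}=\binom{2n}{n}\,(\nu')^n\circ(\nu'')^n\circ\delta_M .
\]
On the other hand,
$(\nu'')^n\circ\delta_M=\Phi(\alpha)\circ\Phi(\eps_M)\circ\delta_M=\Phi(\alpha)$,
and $(\nu')^n\circ\Phi(\alpha)=\Phi(\alpha)\circ\nu_M^n$ by naturality. As $k$ has
characteristic zero, $\Phi(\alpha)\circ\nu_M^n=0$. But $\Phi(\alpha)$ is a split
monomorphism and $\nu_M^n\neq0$. This is a contradiction.
\end{proof}

Now let $A\in\DD(\XX)$. By Proposition~\ref{prop:cartier}, there is a dense open
substack on which $\eps$ is an isomorphism for each of the finitely many cohomology
sheaves of $A$. Then $K_A$ vanishes on that substack. Together with
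Sec.~\ref{sec:reduction}, this completes the proof of Theorem~\ref{thm:main}.
\qed

\subsection{The case of separated DM stacks}

We prove Theorem~\ref{thm:dm}. Necessity has already been shown, and (3) is
vacuous. If $F$ has a left adjoint, then (R) holds by Lemma~\ref{lem:R}, and
Sections \ref{sec:cone}--\ref{sec:generic} apply.

If $F$ has a right adjoint, consider the functor
\[
  \DD(\XX)\to\TT^{\mathrm{op}},\qquad A\mapsto F(R\mathcal{H}om(A,\OO)).
\]
It has a left adjoint, and by \eqref{eqn:duality} it again satisfies (1) and (2).
So it is fully faithful, and hence so is $F$.

In the remaining case, replace $\TT$ by the smallest strictly full triangulated
subcategory containing the image of $F$. For every $T\in\TT$, the functor
$\Hom_\TT(F(-),T)$ then satisfies the finiteness assumption in ($*$), so it is
representable. Thus $F$ has a right adjoint, and the previous case applies. \qed

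\section{Examples}\label{sec:examples}

Several of the examples use the map $t\mapsto t^2$. It plays the part that
Frobenius plays in the positive characteristic counterexample of \cite{HLS}.

\subsection{Closed points do not suffice}

\begin{example}
Let $\XX=[\bA^1/\bG_m]$, so that coherent sheaves are finitely generated graded
$k[t]$-modules, with $\deg t=1$. Let $F$ be restriction of scalars to
$\mathbb Z$-graded $k[t^2]$-modules. This is push-forward along a finite flat
morphism of smooth stacks, so it has both adjoints. The origin is the only closed
point, and $d(0)=1$. The functor $F$ sends the sheaves $\OO_{0,\xi}$ to pairwise
non-isomorphic one-dimensional modules in a hereditary category. So (1) and (2)
hold for closed points. But $F(\OO)=k[t^2]\oplus t\,k[t^2]$ is decomposable, so $F$
is not fully faithful.
\end{example}

It does not help to assume that a general point is closed with trivial stabilizer.

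\begin{example}
Let $\XX=[\bA^3/\bG_m]$ with weights $(1,1,-1)$, and let $B$ be the structure sheaf
of the plane on which the last coordinate vanishes. The complexes $\RHom(M,B)$ and
$\RHom(B,M)$ have finite-dimensional total cohomology for all $M\in\DD(\XX)$. Form
the trivial square-zero extension of a dg enhancement of $\DD(\XX)$ with morphism
complexes
\[
  \RHom(M,N)\oplus\bigl(\RHom(B,N)\ot_k\RHom(M,B)\bigr)[1].
\]
Let $\TT$ be the homotopy category of its pretriangulated hull, and let
$F\colon\DD(\XX)\to\TT$ be the natural functor. As a dg module in $M$, the
displayed complex is quasi-represented by $N\oplus(\RHom(B,N)\ot B)[1]$. As a dg
module in $N$, it is quasi-corepresented by $M\oplus(\RHom(M,B)^\vee\ot B)[-1]$.
These properties pass to shifts and cones, so $F$ has both adjoints.

The origin is the only closed point in $\Supp B$, and $d(0)=3$. The complex
$\RHom(B,\OO_{0,\eta})$ lies in degrees $[0,1]$, and $\RHom(\OO_{0,\xi},B)$ lies in
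degrees $[2,3]$. So for skyscraper sheaves at the origin the second summand lies in
degrees $[1,3]$. Hence (1) and (2) hold for all closed points. However
$\Hom_\TT(F(B),F(B)[-1])\ne0$, so $F$ is not fully faithful.
\end{example}

\subsection{One adjoint does not suffice}

\begin{example}
Coherent sheaves on $\XX=[\bA^1/\bG_m]$ are the finitely generated representations
of the quiver
\[
  Q\colon\quad\cdots\to-1\to0\to1\to2\to\cdots .
\]
Let $P_n$ and $S_n$ be the projective and the simple representation at the vertex
$n$. Let $Q'$ be obtained from $Q$ by replacing the arrow $0\to1$ with an arrow
$0\to2$. Its path category is a subcategory of that of $Q$, and its finitely
generated representations form a hereditary abelian category. Let $F$ be
restriction from $Q$ to $Q'$, on bounded derived categories. Derived induction is a
left adjoint of $F$.

The $F(S_n)$ are the simple representations of $Q'$, so (1) and (2) hold when both
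points are the origin. For the open point, the colimit \eqref{eqn:hom-F} can be
computed with the models $P_n$, where $n\to+\infty$ in the first variable and
$n\to-\infty$ in the second. For $n\ge1$ the representation $F(P_n)$ is the
projective at $n$, so
\[
  \Hom(F(P_n),F(N)[i])=\Hom(P_n,N[i])
\]
for all $N$. Thus the groups with the open point in the first variable are the same
as for the identity functor. Finally, let $j\to j'$ be the arrow of $Q'$ leaving
$j$. Then $\RHom(F(S_j),F(P_n))$ is the complex $(P_n)_j\to(P_n)_{j'}$, which is
acyclic for $n\le j$. So (1) and (2) hold at all points, and (3) is vacuous. But
$F$ kills $\Ext^1(S_0,S_1)\neq0$.
\end{example}

\subsection{Unipotent stabilizers and the diagonal}

\begin{example}\label{ex:Ga}
Let $\XX=B\bG_a$. Coherent sheaves are the $k[[t]]$-modules of finite length, and
$d(x)=1$ at the only point. Let $F\colon\DD(\XX)\to\DD(\XX)$ be restriction of
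scalars along $t\mapsto t^2$. It has both adjoints, because this homomorphism is
finite and flat. We have $F(k)=k$, so (1) and (2) hold. But
$F(k[[t]]/(t^2))=k\oplus k$, so $F$ is not fully faithful. Here all the spaces
$\Hom^i_F$ have the same dimensions as for the identity functor. Hence (3) cannot
be replaced by any condition on those dimensions.
\end{example}

\begin{example}\label{ex:diagonal}
View the affine line with doubled origin as an \'etale group scheme over $\bA^1$,
with fiber $\mathbb Z/2$ at $0$. Its classifying stack $\XX$ is smooth, DM and of
finite type, but its diagonal is not separated. A coherent sheaf on $\XX$ is a
finitely generated $k[t]$-module with an involution which becomes trivial after
inverting $t$. Taking eigenspaces, we get
\[
  \DD(\XX)=\DD(\bA^1)\times\DD(B\bG_a).
\]
Let $F$ be the identity on the first factor and the functor of
Example~\ref{ex:Ga} on the second. Then $F$ has both adjoints and fixes every
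$\OO_{x,\xi}$, so (1) and (2) hold, while (3) is vacuous. But $F$ is not fully
faithful.
\end{example}

\end{document}
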